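\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\newtheorem{mainquestion}[maintheorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\aug}[1]{\mathrm{I}(#1)}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\ad}{ad}

\title[The second lower central factor]{The modular isomorphism problem and the second lower central factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

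\begin{document}

\begin{abstract}
Let $G$ be a finite $p$-group and let $k$ be any field of characteristic $p$. We prove that the algebra $kG$ determines the isomorphism type of $\gamma_2(G)/\gamma_3(G)$. Until now the abelianization was the only lower central factor known to be determined for all $G$. If $G$ is two-generated, we prove that $kG$ determines the whole quotient $G/\gamma_3(G)$; for $p=2$ the corresponding statement about $G/\gamma_4(G)$ is known to be false. The proofs lift commutator relations between units to characteristic zero, and isolate the part of a lifted relation that does not depend on the lift.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite $p$-group and $k$ a field of characteristic $p$. A property of $G$ is an \emph{invariant} of $kG$ if it is shared by every group $H$ such that $kG\cong kH$ as $k$-algebras. The \emph{modular isomorphism problem} is the question whether the isomorphism type of $G$ is itself an invariant. The answer is positive for abelian groups \cite{Des56} and for a number of other classes, which are surveyed in \cite{San85,Mar22}. It is negative in general: Garc\'ia-Lucas, Margolis and del R\'io \cite{GLMdR22} found non-isomorphic two-generated $2$-groups of class three with isomorphic group algebras in characteristic $2$. It remains to find out which sections of $G$ are invariants.

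For the factors of the Jennings series this is classical, but little is known about the lower central series $(\gamma_i(G))_{i\geq1}$. In his survey, Margolis asks whether the nilpotency class is an invariant \cite[Problem 8.5]{Mar22}. He points out there that no section of this series other than $G/G'$ is known to be an invariant, and he singles out the case of $G/\gamma_3(G)$. One obstacle is an example of Bagi\'nski and Kurdics \cite[Example 2.1]{BK19}, which shows that the kernel of $kG\to k(G/\gamma_3(G))$ need not be preserved by the automorphisms of $kG$. So one cannot simply pass to the quotient of class two. The general results available concern quotients in which $\gamma_2(G)/\gamma_3(G)$ has been made elementary abelian. Examples are Sandling's theorem that $\F_pG$ determines $G/\gamma_2(G)^p\gamma_3(G)$ \cite{San89}, and Tuzzolo's theorem that it determines $G/G^p\gamma_p(G)$ for odd $p$ \cite{Tuz26}. These results see at most the rank of $\gamma_2(G)/\gamma_3(G)$. We determine its isomorphism type, with no hypothesis on the group, the prime or the field.

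\begin{maintheorem}\label{thm:factor}
Let $k$ be a field of characteristic $p$ and let $G$ and $H$ be finite $p$-groups. If $kG\cong kH$, then
\[
\gamma_2(G)/\gamma_3(G)\cong\gamma_2(H)/\gamma_3(H).
\]
\end{maintheorem}

The proof gives a more flexible statement, which also takes powers into account. Let $\mho_n(G)$ be the subgroup generated by the $p^n$-th powers in $G$, and set
\[
L_n(G)=\gamma_2(G)\mho_n(G)/\gamma_3(G)\mho_n(G)\qquad(n\geq1).
\]
For large $n$ this is $\gamma_2(G)/\gamma_3(G)$.

\begin{mainproposition}\label{prop:quotient}
Let $k$ be a field of characteristic $p$ and let $G$ and $H$ be finite $p$-groups. If there is a surjective homomorphism of $k$-algebras $kG\to kH$, then $L_n(H)$ is isomorphic to a quotient of $L_n(G)$ for every $n\geq1$. In particular, $kG\cong kH$ implies $L_n(G)\cong L_n(H)$.
\end{mainproposition}

We list some consequences.

\begin{maincorollary}\label{cor:series}
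Let $k$ be a field of characteristic $p$ and let $G$ and $H$ be finite $p$-groups with $kG\cong kH$.
\begin{enumerate}
\item $|\gamma_3(G)|=|\gamma_3(H)|$.
\item If $p$ is odd, then $G/\gamma_3(G)$ and $H/\gamma_3(H)$ have the same number of elements of each order.
\item If $\gamma_3(G)\cap\Phi(G')=1$, then $\gamma_i(G)/\gamma_{i+1}(G)\cong\gamma_i(H)/\gamma_{i+1}(H)$ for all $i\geq1$. In particular, $G$ and $H$ have the same nilpotency class.
\end{enumerate}
\end{maincorollary}

The last item contains two known cases of the problem on the nilpotency class, namely $\gamma_3(G)=1$ \cite{BK07} and $\Phi(G')=1$ \cite{BC88}. For two-generated groups we obtain the whole quotient of class two.

\begin{maintheorem}\label{thm:twogen}
Let $k$ be a field of characteristic $p$ and let $G$ and $H$ be finite $p$-groups with $kG\cong kH$. If $G$ is two-generated, then
\[
G/\gamma_3(G)\cong H/\gamma_3(H).
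\]
\end{maintheorem}

The groups of \cite{GLMdR22} show that $\gamma_3$ cannot be replaced by $\gamma_4$ here when $p=2$. Theorem~\ref{thm:twogen} was known for groups of class two, by work of Broche and del R\'io \cite{BdR21} over $\F_p$ and of Margolis and Sakurai \cite{MS25} over all fields. It was also known for $k=\F_p$ when $p$ is odd and $G'$ is cyclic \cite{GLdR23}. Our arguments do not decide whether $G/\gamma_3(G)$ is an invariant for groups with more generators. They also leave open the next factor of the series.

\begin{mainquestion}
Is the isomorphism type of $\gamma_3(G)/\gamma_4(G)$ an invariant of $kG$?
\end{mainquestion}

Section~\ref{sec:prelim} fixes the notation and recalls some standard facts. In Section~\ref{sec:lifting} we study products of commutators of units in the group algebra of a group with cyclic central derived subgroup, by lifting them to characteristic zero. Section~\ref{sec:proofs} applies this to suitable quotients of $H$ and proves the results above.

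\section{Notation and preliminaries}\label{sec:prelim}

The letters $G$ and $H$ always denote finite $p$-groups, and $k$ is a field of characteristic $p$. The hypotheses of our results are preserved under extension of scalars, so we assume from now on that $k$ is algebraically closed. We let $W$ be the ring of Witt vectors of $k$. All we use is that $W$ is a complete discrete valuation ring of characteristic zero with maximal ideal $pW$ and residue field $k$. The ring $WG$ is local, so every lift to $WG$ of a unit of $kG$ is a unit.

We write $[g,h]=g^{-1}h^{-1}gh$ and $G'=\gamma_2(G)$, and we denote the Frattini subgroup by $\Phi(G)$. The group $E(G)=G/\Phi(G)$ is regarded as a vector space over $\F_p$. For a finite abelian $p$-group $A$ we set
\[
r_j(A)=\dim_{\F_p}A^{p^j}/A^{p^{j+1}}\qquad(j\geq0).
\]
This is the number of cyclic factors of $A$ of order greater than $p^j$. Hence, if $r_j(A_2)\leq r_j(A_1)$ for all $j$, then $A_2$ is isomorphic to a quotient of $A_1$.

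The coefficient of $g$ in an element $x$ of a group ring is denoted by $x_g$. The augmentation ideal $\aug G$ is the unique maximal ideal of $kG$, and $\V(kG)=1+\aug G$ is the group of normalized units. Let $[kG,kG]$ be the span of the elements $xy-yx$. Its elements have coefficient zero at every central element of $G$, and
\begin{equation}\label{eq:frobenius}
x^{p^n}\equiv\sum_{g\in G}x_g^{p^n}g^{p^n}\pmod{[kG,kG]}\qquad(x\in kG);
\end{equation}
see \cite[Section 2.3]{Pas77}.

The rule $g-1\mapsto1\otimes g\Phi(G)$ defines an isomorphism $\aug G/\aug G^2\cong k\otimes E(G)$. For $u\in\V(kG)$ it sends the class of $u-1$ to the \emph{linear part}
\[
\lambda(u)=\sum_{g\in G}u_g\otimes g\Phi(G).
\]
A surjective algebra homomorphism $\phi:kG\to kH$ maps $\aug G$ onto $\aug H$. It therefore induces a surjective linear map
\begin{equation}\label{eq:linearpart}
\phi_1:k\otimes E(G)\to k\otimes E(H),\qquad1\otimes g\Phi(G)\mapsto\lambda(\phi(g)).
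\end{equation}
If $\phi$ is an isomorphism, then so is $\phi_1$. In that case $k(G/G')\cong k(H/H')$, as these are the largest commutative quotients, and hence $G/G'\cong H/H'$ by \cite{Des56}.

The next lemma is essentially \cite[Proposition 1.2]{BC88}. It is needed only for Corollary~\ref{cor:series}.

\begin{lemma}\label{lem:BC}
For each $i\geq2$, the order of $\gamma_i(G)\Phi(G')/\Phi(G')$ is an invariant of $kG$.
\end{lemma}

\begin{proof}
Let $I=\aug G$ and let $J=\aug{G'}kG$ be the ideal generated by $[kG,kG]$. Since $kG$ is free over $kG'$, we have $J/JI\cong\aug{G'}/\aug{G'}^2\cong k\otimes E(G')$. For $g\in G$ and $x\in G'$ we have $g(x-1)\equiv gxg^{-1}-1$ modulo $JI$. Thus left multiplication on $J/JI$ corresponds to conjugation on $E(G')$, and
\[
(I^{i-2}J+JI)/JI\cong k\otimes\bigl(\gamma_i(G)\Phi(G')/\Phi(G')\bigr).\qedhere
\]
\end{proof}

\section{Commutators of units and a lifting lemma}\label{sec:lifting}

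In this section $Q$ is a finite $p$-group whose derived subgroup is central, cyclic and non-trivial. We write
\[
Q'=\GEN c,\qquad|Q'|=pq,\qquad z=c^q,\qquad B=Q/Q'.
\]
So $q\geq1$ is a power of $p$, and $z$ has order $p$. The equation $[g,h]=c^{\omega(g,h)}$ defines an alternating bilinear form $\omega:B\times B\to\Z/pq\Z$. Its reduction modulo $p$ extends to a $k$-bilinear form $\bar\omega$ on $k\otimes E(Q)$. We will use the subgroup
\[
S=\{v\in B:\omega(v,B)\subseteq q\Z/pq\Z\}.
\]
It contains $B^q$, and its preimage in $Q$ consists of the elements that are central modulo $\GEN z$.

Let $U$ be the unit group of $WQ$, and let $J=(c-1)WQ$ be the kernel of $WQ\to WB$. We write $\bar x\in kQ$ for the reduction of $x\in WQ$ modulo $p$. The image of $x\in WQ$ in $(W/pqW)B$, and the image of $x\in kQ$ in $kB$, are both denoted by $x^{\ab}$. The annihilator of $c-1$ in $WQ$ is generated by $1+c+\dots+c^{pq-1}$, whose image in $(W/pqW)B$ is zero. Hence we may define
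\[
\partial:J\to(W/pqW)B,\qquad\partial\bigl((c-1)x\bigr)=x^{\ab}.
\]
This is a homomorphism of $WQ$-bimodules. It vanishes on $J^2$, it respects the gradings by $B$, and $\partial(c^i-1)=i$. Finally, we set
\[
\theta(y)=\partial(y-1)\qquad(y\in1+J),
\]
and we let $\{\ ,\ \}$ be the bilinear operation on $(W/pqW)B$, or on $kB$, given by $\{v,w\}=\omega(v,w)vw$ for $v,w\in B$.

\begin{lemma}\label{lem:theta}
The group $\gamma_2(U)$ is contained in $1+J$. The map $\theta$ is a homomorphism from $1+J$ to the additive group of $(W/pqW)B$, and it vanishes on $\gamma_3(U)$. For $u,u'\in U$,
\[
\theta([u,u'])=\bigl((uu')^{\ab}\bigr)^{-1}\{u^{\ab},u'^{\,\ab}\}.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $WQ/J$ is commutative, and $\theta$ is a homomorphism because $\partial(J^2)=0$. As $\partial$ is a bimodule map to a commutative ring, $\theta$ is invariant under conjugation by $U$. So it vanishes on $[1+J,U]$, which contains $\gamma_3(U)$. The formula follows from $[u,u']-1=u^{-1}u'^{-1}(uu'-u'u)$ and from $gh-hg=hg(c^{\omega(g,h)}-1)$ for $g,h\in Q$.
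\end{proof}

For an element $x$ of a group ring of $B$ we put
\[
\ell(x)=\sum_{v\in S}x_v.
\]
The next lemma computes $\ell\theta$ modulo $p$ on a commutator. It is a form of the fact that logarithmic differential forms are fixed by the Cartier operator \cite{Car57}. We give a direct proof.

\begin{lemma}\label{lem:cartier}
Let $u,u'\in U$ be such that $\bar u,\bar u'\in\V(kQ)$. Then the reduction of $\ell(\theta([u,u']))$ modulo $p$ is
\[
\bar\omega\bigl(\lambda(\bar u),\lambda(\bar u')\bigr)^q.
\]
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be the images of $u$ and $u'$ in $kB$. The element $(xx')^q$ lies in $kS$ and has augmentation $1$, so multiplication by it does not change the value of $\ell$. By Lemma~\ref{lem:theta}, we must therefore compute
\[
\nu=\ell\bigl((xx')^{q-1}\{x,x'\}\bigr).
\]
Choose a surjection $M\to B$ from a free abelian group $M$ of finite rank, written additively, and lift $\omega$ to an alternating form $\tilde\omega:M\times M\to\Z$. The preimage of $S$ is
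\[
\tilde S=\{s\in M:\tilde\omega(s,M)\subseteq q\Z\}.
\]
Denote the standard basis of the group ring $WM$ by $(X^v)_{v\in M}$, and put $\{X^v,X^w\}=\tilde\omega(v,w)X^{v+w}$. This operation is a derivation in each argument. Lift $x$ and $x'$ to elements $F=\sum F_vX^v$ and $F'=\sum F'_vX^v$ of $WM$. Then
\begin{equation}\label{eq:bracket}
\{F^q,F'^q\}=q^2(FF')^{q-1}\{F,F'\}.
\end{equation}

Write $F^q=\sum A_vX^v$ and $F'^q=\sum A'_vX^v$. For each homomorphism $\chi:M\to\Z$, the derivation $X^v\mapsto\chi(v)X^v$ maps $F^q$ and $F'^q$ into $qWM$. Hence
\[
\alpha_v=\frac{A_v\otimes v}{q}\qquad\text{and}\qquad\alpha'_v=\frac{A'_v\otimes v}{q}
\]
belong to $W\otimes M$. By \eqref{eq:bracket}, $\nu$ is the reduction modulo $p$ of
\[
\sum_{v+w\in\tilde S}\tilde\omega(\alpha_v,\alpha'_w).
\]

Now $F^q\equiv\sum F_v^qX^{qv}$ modulo $p$, and likewise for $F'$. Suppose that $v+w\in\tilde S$ and $w\notin qM$. Then $A'_w\in pW$. Since $\tilde\omega(\alpha_v,v)=0$, we get
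\[
\tilde\omega(\alpha_v,\alpha'_w)=A'_w\,\frac{\tilde\omega(\alpha_v,v+w)}{q}\in pW.
\]
By symmetry, the terms with $v\notin qM$ also lie in $pW$. The remaining terms are indexed by all of $qM\times qM$, and $\alpha_{qv}\equiv F_v^q\otimes v$ and $\alpha'_{qw}\equiv F_w'^{\,q}\otimes w$ modulo $p$. Thus $\nu$ is the reduction of
\[
\sum_{v,w\in M}F_v^qF_w'^{\,q}\,\tilde\omega(v,w)\equiv\Bigl(\sum_{v,w\in M}F_vF'_w\,\tilde\omega(v,w)\Bigr)^q\pmod p,
\]
which is the stated value.
\end{proof}

A relation between commutators of units of $kQ$ lifts only to a congruence modulo $p$ in $WQ$. We show that the error is invisible in the coefficients of $\theta$ indexed by $S$. The use of logarithms and determinants for this purpose is borrowed from the work of Oliver and Taylor on $K_1$ of $p$-adic group rings; see \cite{Oli88}.

\begin{lemma}[Lifting Lemma]\label{lem:lifting}
Let $y\in\gamma_2(U)$, and suppose that $\bar y=1+(z-1)^{p-1}t$ for some $t\in kQ$. Then, for every $v\in S$, the following holds in $W/pqW$:
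\[
\theta(y)_v=\begin{cases}0&\text{if $p$ is odd},\\ q\,(t^{\ab})_v&\text{if $p=2$}.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $e=\sum_{i=0}^{p-1}(z^i-1)$. Then $e\in(z-1)WQ\subseteq J$, $\bar e=(z-1)^{p-1}$ and $\partial(e)=q\binom p2$. Let $\tilde t\in WQ$ be a lift of $t$. We can write
\[
y=1+e\tilde t+px
\]
with $x\in WQ$. Since $px\in J$ and $WQ/J$ is torsion-free, we have $x\in J$. So
\[
\theta(y)=q\binom p2\tilde t^{\,\ab}+p\,\partial(x),
\]
and it suffices to show that $\partial(x)_v$ is a multiple of $q$ for all $v\in S$.

The coefficients $p^{i-1}/i$ lie in $W$ and tend to zero, also when $p=2$. Hence the series
\[
x'=\sum_{i\geq1}(-1)^{i-1}\frac{p^{i-1}}{i}x^i
\]
converges in $WQ$, and $x'-x\in J^2$. In particular, $\partial(x')=\partial(x)$.

Let $Q_1=Q/\GEN z$, and indicate images in $WQ_1$ by the subscript $1$. As $e_1=0$, we have $y_1=1+px_1$ and $\log y_1=px'_1$. Let $\rho$ be an irreducible representation of $Q_1$ over an algebraic closure of the fraction field of $W$, and let $\chi$ be its character. The eigenvalues of $\rho(y_1)$ are congruent to $1$ modulo $p$. Moreover $\det\rho(y_1)=1$, because $y_1$ is a product of commutators. Therefore
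\[
p\,\chi(x'_1)=\operatorname{tr}\log\rho(y_1)=\log\det\rho(y_1)=0.
\]
If $g$ is central in $Q_1$, then $\rho(g)$ is a scalar, and so $\chi(g^{-1}x'_1)=0$ as well. The coefficient of $g$ in $x'_1$ equals $|Q_1|^{-1}\sum_\chi\chi(1)\chi(g^{-1}x'_1)$, and hence it is zero.

Now let $v\in S$. All the elements of the coset $v$ are central modulo $\GEN z$. Thus the part of $x'$ supported on this coset lies in the kernel $(z-1)WQ$ of $WQ\to WQ_1$. Since $\partial(z-1)=q$, the coefficient $\partial(x')_v$ is a multiple of $q$.
\end{proof}

\begin{example}\rm
The restriction to $S$ is necessary. Suppose that $q>1$ and $[a,b]=c$, and take $y=[1+pa,b]$. Then $\bar y=1$, but $\theta(y)=pa/(1+pa)$ has non-zero augmentation. This is why we work with $\ell$ and not with the augmentation, which only gives information modulo $p$.
\end{example}

To apply the Lifting Lemma to relations that involve powers, we need to know the powers of the units of $kQ$.

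\begin{lemma}\label{lem:powers}
Let $u\in\V(kQ)$.
\begin{enumerate}
\item\label{it:two} Suppose that $p=2$, and put $d=\sum u_gu_h\,\omega(g,h)(gh)^{\ab}\in kB$, where the sum runs over the two-element subsets $\{g,h\}$ of $Q$. For each $m\geq1$ there is $d_m\in kQ$ such that
\[
u^{2^m}=\sum_{h\in Q}u_h^{2^m}h^{2^m}+(c-1)^{2^{m-1}}d_m\qquad\text{and}\qquad d_m^{\ab}=d^{2^{m-1}}.
\]
\item\label{it:exponent} Suppose that $\mho_n(Q)=1$. If $p$ is odd, then $u^{p^n}\in1+(z-1)^{p-1}kQ$. If $p=2$, then $u^{2^n}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:two} The case $m=1$ follows from $gh+hg=hg(c^{\omega(g,h)}-1)$. Assume the statement for $m$, and put $s=\sum u_h^{2^m}h^{2^m}$. Then
\[
u^{2^{m+1}}=s^2+(c-1)^{2^{m-1}}(sd_m+d_ms)+(c-1)^{2^m}d_m^2.
\]
The element $s$ is central modulo $c^{2^m}-1=(c-1)^{2^m}$, so the middle term is divisible by $(c-1)^{2^m+1}$. The elements $h^{2^m}$ commute with each other modulo $(c-1)^{4^m}$, so $s^2-\sum u_h^{2^{m+1}}h^{2^{m+1}}$ is also divisible by $(c-1)^{2^m+1}$. Hence we can take $d_{m+1}\equiv d_m^2$ modulo $c-1$.

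\eqref{it:exponent} Let $p$ be odd. The map $\ad u:x\mapsto ux-xu$ sends $(c-1)^ikQ$ into $(c-1)^{i+1}kQ$ for all $i\geq0$. Since $(c-1)^{p^n}=0$, we get $\ad(u^{p^n})=(\ad u)^{p^n}=0$. So $u^{p^n}-1$ is central, and it lies in $[kQ,kQ]$ by \eqref{eq:frobenius}. It is therefore a linear combination of sums of non-central conjugacy classes. Each such class is a coset of a non-trivial subgroup of $\GEN c$, so its sum is a multiple of $1+z+\dots+z^{p-1}=(z-1)^{p-1}$.

Let $p=2$. For all $g,h\in Q$ we have $1=(gh)^{2^n}=[h,g]^{2^{n-1}(2^n-1)}$. Hence $c^{2^{n-1}}=1$, and \eqref{it:two} gives $u^{2^n}=\sum u_h^{2^n}=1$.
\end{proof}

\section{The quotient of class two}\label{sec:proofs}

We first prove Proposition~\ref{prop:quotient} and derive Theorem~\ref{thm:factor} and Corollary~\ref{cor:series} from it. We then turn to two-generated groups.

\subsection{Proof of Theorem~\ref{thm:factor}}

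The results of the previous section combine as follows.

\begin{lemma}\label{lem:relation}
Let $Q$, $q$ and $\bar\omega$ be as in Section~\ref{sec:lifting}, and suppose that $\mho_n(Q)=1$. Let $f:G\to\V(kQ)$ be a group homomorphism. If $g_1,g'_1,\dots,g_r,g'_r\in G$ satisfy
\[
\prod_{i=1}^r[g_i,g'_i]^q\in\gamma_3(G)\mho_n(G),
\]
then
\[
\sum_{i=1}^r\bar\omega\bigl(\lambda(f(g_i)),\lambda(f(g'_i))\bigr)=0.
\]
\end{lemma}

\begin{proof}
Choose $g\in\gamma_3(G)$ such that $g\prod_i[g_i,g'_i]^q\in\mho_n(G)$. Lift $f(g_i)$ and $f(g'_i)$ to $u_i,u'_i\in U$. As $U$ maps onto the unit group of $kQ$, we can also lift $f(g)$ to some $w\in\gamma_3(U)$. Put
\[
y=w\prod_i[u_i,u'_i]^q\in\gamma_2(U).
\]
Then $\bar y$ is a product of $p^n$-th powers of normalized units. By Lemma~\ref{lem:powers}\eqref{it:exponent}, it lies in the group $1+(z-1)^{p-1}kQ$ if $p$ is odd, and it equals $1$ if $p=2$. In both cases the Lifting Lemma gives $\ell(\theta(y))=0$. By Lemma~\ref{lem:theta}, this means that
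\[
q\sum_i\ell\bigl(\theta([u_i,u'_i])\bigr)=0\quad\text{in }W/pqW.
\]
So $\sum_i\ell(\theta([u_i,u'_i]))$ vanishes modulo $p$. By Lemma~\ref{lem:cartier}, its reduction is the $q$-th power of the sum in the statement.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quotient}]
Let $\phi:kG\to kH$ be a surjective homomorphism. Fix $n\geq1$ and $j\geq0$, and put $q=p^j$. For $\Gamma\in\{G,H\}$, the commutator map $\Gamma\times\Gamma\to L_n(\Gamma)$ is bilinear and alternating. It induces a surjective $\F_p$-linear map
\[
\kappa_\Gamma:\textstyle\bigwedge^2E(\Gamma)\to L_n(\Gamma)^q/L_n(\Gamma)^{pq},\qquad g\wedge g'\mapsto[g,g']^q.
\]
We claim that the exterior square of the map $\phi_1$ from \eqref{eq:linearpart} sends $k\otimes\ker\kappa_G$ into $k\otimes\ker\kappa_H$.

Let $\sigma=\sum_ig_i\wedge g'_i\in\ker\kappa_G$. The image of $\prod_i[g_i,g'_i]^q$ in $L_n(G)$ is then a $pq$-th power. We may add terms of the form $x^p\wedge x'$ to the sum without changing $\sigma$. So we may assume that
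\[
\prod_i[g_i,g'_i]^q\in\gamma_3(G)\mho_n(G).
\]
Let $\mu$ be a non-zero linear form on $L_n(H)^q/L_n(H)^{pq}$, and identify its target $\F_p$ with $q\Z/pq\Z$. The ring $\Z/pq\Z$ is self-injective, so $\mu$ extends to $L_n(H)/L_n(H)^{pq}$. This gives a homomorphism $\tilde\mu:L_n(H)\to\Z/pq\Z$, which is surjective because $q\tilde\mu\neq0$.

The kernel of $\tilde\mu$ is a central subgroup of $H/\gamma_3(H)\mho_n(H)$. Let $Q$ be the quotient by it. Then $\mho_n(Q)=1$, $E(Q)=E(H)$, and $Q'$ is central and cyclic of order $pq$. Choose its generator $c$ with $\tilde\mu(c)=1$. Then $\bar\omega$ is the $k$-linear extension of $\mu\circ\kappa_H$. Applying Lemma~\ref{lem:relation} to the composite $G\to\V(kH)\to\V(kQ)$, we see that this extension vanishes on $(\bigwedge^2\phi_1)(\sigma)$. As $\mu$ was arbitrary, the claim follows.

Since $\bigwedge^2\phi_1$ is surjective, the claim yields a surjective linear map
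\[
k\otimes\bigl(L_n(G)^q/L_n(G)^{pq}\bigr)\to k\otimes\bigl(L_n(H)^q/L_n(H)^{pq}\bigr).
\]
Thus $r_j(L_n(H))\leq r_j(L_n(G))$ for all $j$, and $L_n(H)$ is isomorphic to a quotient of $L_n(G)$. If $\phi$ is an isomorphism, the same applies to $\phi^{-1}$, and the two groups are isomorphic.
\end{proof}

Theorem~\ref{thm:factor} is the case of Proposition~\ref{prop:quotient} in which $p^n\geq|G|$.

\begin{proof}[Proof of Corollary~\ref{cor:series}]
Item (1) follows from Theorem~\ref{thm:factor}, since $|G|=|H|$ and $G/G'\cong H/H'$.

For (2), put $P=G/\gamma_3(G)$. As $p$ is odd, $P$ is regular, and so the number of solutions of $x^{p^n}=1$ in $P$ is $|P:\mho_n(P)|$ \cite[Section III.10]{Hup67}. This index equals $|G:G'\mho_n(G)|\cdot|L_n(G)|$, and both factors are invariants.

For (3), item (1) and Lemma~\ref{lem:BC} show that $|\gamma_3(G)\cap\Phi(G')|$ is an invariant. So $\gamma_3(H)\cap\Phi(H')=1$. For $i\geq3$, the groups $\gamma_i(G)$ and $\gamma_i(H)$ therefore embed in $G'/\Phi(G')$ and $H'/\Phi(H')$. They are elementary abelian, and they have the same order by Lemma~\ref{lem:BC}. This settles the factors with $i\geq3$, and the first two factors are already known.
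\end{proof}

\subsection{Proof of Theorem~\ref{thm:twogen}}

Let $P$ be a two-generated $p$-group of class exactly two, so that $P'$ is cyclic. Write $P/P'\cong C_{p^\alpha}\times C_{p^\beta}$ with $\alpha\geq\beta\geq1$. A \emph{basis} of $P$ is a pair $(a,b)$ of generators whose images in $P/P'$ have orders $p^\alpha$ and $p^\beta$. When $p=2$, we denote the involution of $P'$ by $z$. These groups are classified in \cite{AMM12}. We only need the following statement, which we prove directly.

\begin{lemma}\label{lem:classification}
Let $P$ and $Q$ be non-isomorphic two-generated $p$-groups of class exactly two. Suppose that $P/P'\cong Q/Q'\cong C_{p^\alpha}\times C_{p^\beta}$ with $\alpha\geq\beta$, that $|P'|=|Q'|$, and that $|P'\cap\mho_n(P)|=|Q'\cap\mho_n(Q)|$ for $n\in\{\alpha,\beta\}$. Then $p=2$ and $|P'|=2^\beta$. Moreover, one of the two groups has a basis with $b^{2^\beta}=1$, and the other has a basis with
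\begin{equation}\label{eq:exceptional}
b^{2^\beta}=z\qquad\text{and}\qquad a^{2^\alpha}=\begin{cases}1&\text{if }\alpha>\beta,\\ z&\text{if }\alpha=\beta.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Let $(a,b)$ be a basis of $P$ and put $c=[a,b]$. The group $P$ is defined by the relations saying that $c$ is central and
\[
c^{|P'|}=1,\qquad a^{p^\alpha}=c^r,\qquad b^{p^\beta}=c^s,
\]
for suitable $r$ and $s$. Passing to a basis $(a^i,b^l)$ with $p\nmid il$ changes $(r,s)$ to $(r/l,s/i)$ modulo $|P'|$. So, given $\alpha$, $\beta$ and $|P'|$, the group is determined by the orders of $a^{p^\alpha}$ and $b^{p^\beta}$ for any one basis.

Since $b^{p^\beta}$ is central, $|P'|$ divides $p^\beta$. Let $n\in\{\alpha,\beta\}$ and $M_n=P'\cap\mho_n(P)$. We call $n$ \emph{exceptional} if $p=2$ and $|P'|=2^n$. The identity
\[
(xy)^{p^n}=x^{p^n}y^{p^n}[y,x]^{p^n(p^n-1)/2}
\]
shows that $x\mapsto x^{p^n}$ is an endomorphism of $P$ if $n$ is not exceptional. If $n$ is exceptional, it shows that $z\in\mho_n(P)$ and that this map is an endomorphism of $P/\GEN z$. Furthermore, $x^{p^n}\in P'$ if and only if $x\in\GEN{a^{p^{\alpha-n}},b}P'$. Hence
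\[
M_n=\begin{cases}\GEN{a^{p^\alpha},b^{p^n}}&\text{if $n$ is not exceptional},\\ \GEN{a^{p^\alpha},b^{p^n},z}&\text{if $n$ is exceptional}.\end{cases}
\]

Suppose first that $\alpha$ is not exceptional. Then
\[
(ab)^{p^\alpha}=a^{p^\alpha}b^{p^\alpha}\qquad\text{and}\qquad(ba^{p^{\alpha-\beta}})^{p^\beta}=b^{p^\beta}a^{p^\alpha}.
\]
Recall that $P'$ is a cyclic $p$-group. Replacing $a$ by $ab$ if necessary, we get $\GEN{a^{p^\alpha}}=M_\alpha$. Replacing next $b$ by $ba^{p^{\alpha-\beta}}$ if necessary, we get $a^{p^\alpha}\in\GEN{b^{p^\beta}}$. Then $\GEN{b^{p^\beta}}=M_\beta$, unless $\beta$ is exceptional and $b^{p^\beta}=1$. Choose a basis of $Q$ in the same way. As $P\not\cong Q$, the number $\beta$ is exceptional, so that $\alpha>\beta$, and $b^{2^\beta}=1$ holds in exactly one of the two groups. In that group $M_\alpha=1$ and $|M_\beta|=2$. The other group therefore satisfies \eqref{eq:exceptional}.

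Suppose now that $\alpha$ is exceptional. Then $\alpha=\beta$ and $(ab)^{2^\beta}=a^{2^\beta}b^{2^\beta}z$. If $|M_\beta|>2$, then one of $a^{2^\beta}$ and $b^{2^\beta}$ generates $M_\beta$. After replacing the other generator by $ab$ if necessary, both do. The same holds in $Q$, which contradicts $P\not\cong Q$. So $M_\beta=\GEN z$. If exactly one of $a^{2^\beta}$ and $b^{2^\beta}$ equals $z$, we replace the corresponding generator by $ab$. Thus each of the two groups has a basis with $a^{2^\beta}=b^{2^\beta}\in\{1,z\}$, and the lemma follows.
\end{proof}

The remaining pairs are separated by the case $p=2$ of the Lifting Lemma. Equations similar to those below are used in \cite{GLM24,KS26} to treat groups of class two with cyclic center.

\begin{lemma}\label{lem:exceptional}
Let $Q$ be a two-generated $2$-group of class two with $|Q'|=2^\beta$ and with a basis satisfying \eqref{eq:exceptional}. If $u\in\V(kQ)$ and $u^{2^\beta}\in\gamma_3(\V(kQ))$, then $\lambda(u)=0$.
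\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:lifting}, with $c=[a,b]$ and $q=2^{\beta-1}$. The unit $u^{2q}$ is the reduction of some $y\in\gamma_3(U)$, and $\theta(y)=0$ by Lemma~\ref{lem:theta}. Since $B^q\subseteq S$, the Lifting Lemma gives:
\begin{equation}\label{eq:vanishing}
\text{if $u^{2q}=1+(z-1)t$ and $t^{\ab}$ is supported on $B^q$, then $t^{\ab}=0$.}
\end{equation}

Let $\xi_a$, $\xi_b$ and $\xi_{ab}$ be the sums of the coefficients of $u$ over the cosets $a\Phi(Q)$, $b\Phi(Q)$ and $ab\Phi(Q)$. Then
\[
\lambda(u)=(\xi_a+\xi_{ab})\otimes a\Phi(Q)+(\xi_b+\xi_{ab})\otimes b\Phi(Q).
\]
By Lemma~\ref{lem:powers}\eqref{it:two},
\[
u^{2q}=\sum_{h\in Q}u_h^{2q}h^{2q}+(z-1)d_\beta,\qquad d_\beta^{\ab}=d^q.
\]
The pairs $\{g,h\}$ that contribute to $d$ are those whose members lie in two different non-trivial cosets of $\Phi(Q)$. For $h=a^ib^lc^m$ we have
\[
h^{2q}=a^{2qi}z^{l+il}.
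\]

Suppose that $\alpha=\beta$. Then $h^{2q}=1$ for $h\in\Phi(Q)$, and $h^{2q}=z$ otherwise. Also, $B$ has exponent $2q$. Hence $u^{2q}=1+(z-1)t$, where
\[
t^{\ab}=(\xi_a+\xi_b+\xi_{ab})^{2q}+(\xi_b\xi_{ab})^qa^q+(\xi_a\xi_{ab})^qb^q+(\xi_a\xi_b)^qa^qb^q.
\]
The elements $1$, $a^q$, $b^q$ and $a^qb^q$ are distinct in $B$, so all four coefficients vanish by \eqref{eq:vanishing}. Thus at most one of $\xi_a$, $\xi_b$ and $\xi_{ab}$ is non-zero, and their sum is zero. So all three vanish.

Suppose that $\alpha>\beta$. Then $\sum_hu_h^{2q}h^{2q}=s_0+(z-1)s_1$, where
\[
s_0=\sum_{h=a^ib^lc^m}u_h^{2q}a^{2qi}\qquad\text{and}\qquad s_1=\sum_{h=a^ib^lc^m}(l+il)\,u_h^{2q}a^{2qi}.
\]
The image of $u^{2q}$ in $kB$ is $1$, and $\GEN a$ embeds in $B$. So $s_0=1$. The element $a^{2q}$ has even order, and adding up the coefficients of its odd powers in $s_0$ gives $\xi_a+\xi_{ab}=0$. Next, \eqref{eq:vanishing} applies to $t=s_1+d_\beta$. The augmentation of $t$ is therefore zero, that is,
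\[
0=\xi_b^{2q}+(\xi_a\xi_b+\xi_a\xi_{ab}+\xi_b\xi_{ab})^q=(\xi_b+\xi_{ab})^{2q}.
\]
Hence $\lambda(u)=0$ in this case too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twogen}]
Let $\phi:kG\to kH$ be an isomorphism. Since $G/G'\cong H/H'$, the group $H$ is two-generated, and we may assume that both groups are non-abelian. Put $P=G/\gamma_3(G)$ and $Q=H/\gamma_3(H)$. Then $|P'|=|Q'|$ by Theorem~\ref{thm:factor}. As $L_n(G)\cong P'/(P'\cap\mho_n(P))$, and similarly for $H$, Proposition~\ref{prop:quotient} gives $|P'\cap\mho_n(P)|=|Q'\cap\mho_n(Q)|$ for all $n\geq1$.

Suppose that $P\not\cong Q$. By Lemma~\ref{lem:classification}, $p=2$ and $|Q'|=2^\beta$. After interchanging $G$ and $H$ if necessary, $Q$ has a basis satisfying \eqref{eq:exceptional}, and there is $g\in G\setminus\Phi(G)$ with $g^{2^\beta}\in\gamma_3(G)$. Let $u$ be the image of $\phi(g)$ in $\V(kQ)$. Then $u^{2^\beta}\in\gamma_3(\V(kQ))$, so $\lambda(u)=0$ by Lemma~\ref{lem:exceptional}. But $E(Q)=E(H)$, and $\lambda(u)=\phi_1(1\otimes g\Phi(G))$ is non-zero because $\phi_1$ is injective. This contradiction shows that $P\cong Q$.
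\end{proof}

\begin{thebibliography}{GLMdR22}

\bibitem[AMM12]{AMM12}
A.~Ahmad, A.~Magidin and R.~F. Morse, \emph{Two generator $p$-groups of nilpotency class $2$ and their conjugacy classes}, Publ. Math. Debrecen \textbf{81} (2012), 145--166.

\bibitem[BC88]{BC88}
C.~Bagi\'nski and A.~Caranti, \emph{The modular group algebras of $p$-groups of maximal class}, Canad. J. Math. \textbf{40} (1988), 1422--1435.

\bibitem[BK07]{BK07}
C.~Bagi\'nski and A.~Konovalov, \emph{The modular isomorphism problem for finite $p$-groups with a cyclic subgroup of index $p^2$}, Groups St Andrews 2005, Vol.~1, London Math. Soc. Lecture Note Ser. 339, Cambridge Univ. Press, 2007, 186--193.

\bibitem[BK19]{BK19}
C.~Bagi\'nski and J.~Kurdics, \emph{The modular group algebras of $p$-groups of maximal class II}, Comm. Algebra \textbf{47} (2019), 761--771.

\bibitem[BdR21]{BdR21}
O.~Broche and \'A.~del R\'io, \emph{The modular isomorphism problem for two generated groups of class two}, Indian J. Pure Appl. Math. \textbf{52} (2021), 721--728.

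\bibitem[Car57]{Car57}
P.~Cartier, \emph{Une nouvelle op\'eration sur les formes diff\'erentielles}, C. R. Acad. Sci. Paris \textbf{244} (1957), 426--428.

\bibitem[Des56]{Des56}
W.~E. Deskins, \emph{Finite Abelian groups with isomorphic group algebras}, Duke Math. J. \textbf{23} (1956), 35--40.

\bibitem[GLdR23]{GLdR23}
D.~Garc\'ia-Lucas and \'A.~del R\'io, \emph{On the modular isomorphism problem for $2$-generated groups with cyclic derived subgroup}, arXiv:2310.02627.

\bibitem[GLM24]{GLM24}
D.~Garc\'ia-Lucas and L.~Margolis, \emph{On the modular isomorphism problem for groups of nilpotency class $2$ with cyclic center}, arXiv:2306.06957.

\bibitem[GLMdR22]{GLMdR22}
D.~Garc\'ia-Lucas, L.~Margolis and \'A.~del R\'io, \emph{Non-isomorphic $2$-groups with isomorphic modular group algebras}, J. Reine Angew. Math. \textbf{783} (2022), 269--274.

\bibitem[Hup67]{Hup67}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

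\bibitem[KS26]{KS26}
C.-C. Kao and W.-L. Sun, \emph{Rational point counts arising in the modular isomorphism problem}, arXiv:2611.38589.

\bibitem[Mar22]{Mar22}
L.~Margolis, \emph{The modular isomorphism problem: a survey}, Jahresber. Dtsch. Math.-Ver. \textbf{124} (2022), 157--196; arXiv:2202.11412.

\bibitem[MS25]{MS25}
L.~Margolis and T.~Sakurai, \emph{The modular isomorphism problem over all fields}, arXiv:2505.05902.

\bibitem[Oli88]{Oli88}
R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge Univ. Press, 1988.

\bibitem[Pas77]{Pas77}
D.~S. Passman, \emph{The algebraic structure of group rings}, Wiley-Interscience, New York, 1977.

\bibitem[San85]{San85}
R.~Sandling, \emph{The isomorphism problem for group rings: a survey}, Orders and their applications (Oberwolfach, 1984), Lecture Notes in Math. 1142, Springer, 1985, 256--288.

\bibitem[San89]{San89}
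R.~Sandling, \emph{The modular group algebra of a central-elementary-by-abelian $p$-group}, Arch. Math. (Basel) \textbf{52} (1989), 22--27.

\bibitem[Tuz26]{Tuz26}
D.~Tuzzolo, \emph{Short Jennings series and the modular isomorphism problem}, arXiv:2610.40868.

\end{thebibliography}

\end{document}
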